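\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\w}[1]{\texttt{#1}}

\begin{document}

\title{The First 128 Bits of a Chaitin Omega Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The halting probability of a universal self-delimiting machine, called a
Chaitin Omega number, is a computably enumerable random real. Calude,
Dinneen and Shu published 64 bits for a register machine that later
proved not to be universal. For universal machines, the longest
expansions known to us have 40 bits, or 43 with data in base 16. We
determine the {\it first 128 bits} of the Omega number of Chaitin's LISP
machine, with programs required to begin with a correctly printed
S-expression:
\begin{center}\small
\w{0000000010001111100100110100000011001101000011101111010100101111}\\
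\w{1100010010111110111110000011000111100001111100001001001011000000}.
\end{center}
No programs are enumerated. We prove that this number lies within
$2^{-130}$ of an explicit quadratic irrational.
\end{abstract}

\section{Introduction}

How much of an Omega number can be written down with proof? Calude,
Dinneen and Shu \cite{cds} took up this question by running all programs
of at most 84 bits on a register machine and estimating the contribution
of the longer ones. They reported 64 exact bits. Tromp \cite{tromp}
observed that their machine is not universal, because each data bit adds
seven bits to the length of a program. Calude and Dinneen \cite{cd}
obtained 40 bits for a universal machine with binary data, and 43 bits
for its base 16 version.

We obtain 128 bits. Our starting point is the universal machine $U$ of
Chaitin's course {\it The Limits of Mathematics} \cite{ch95,ch97}. Chaitin
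describes a program for $U$ as a LISP S-expression, converted to bits and
followed by raw data \cite{ch96}. His reader also tolerates misprints,
such as missing parentheses. We write $V$ for the restriction of $U$ to
programs whose initial S-expression is printed correctly. It is still
universal, and the restriction plays the same role as the passage to
canonical programs in \cite{cds}. The 128 bits are those of $\Omega_V$. The
proof also shows that the unrestricted $\Omega_U$ begins with 45 ones.

Instead of adding up halting programs, we start from the total
probability of all well-formed programs, which has a closed form, and
subtract. A LISP program can run forever only if it copies part of
itself. Preparing to copy requires a recognizable piece of syntax, whose
probability can be bounded over programs of all lengths at once.

Section 2 fixes notation. Section 3 recalls the facts about random reals
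that we need and shows that the number of \cite{cds} is not an Omega
number. Section 4 discusses what a computation of initial bits can mean.
The machines are defined in Section 5. Section 6 bounds the probability
of not halting, and Section 7 extracts the bits.

\section{Notation}

A {\em machine} is a partial computable function $C$ on binary strings
whose domain is prefix-free. Its halting probability is
$\Omega_C=\sum_{p\in{\rm dom}\,C}2^{-|p|}$, and $H_C(x)$ is the least length
of a program with output $x$. The machine $C$ is {\em universal} if
$H_C\le H_{C'}+O(1)$ for every machine $C'$. In that case $\Omega_C$ is an
{\em Omega number}. We write $H$ for the complexity given by a fixed
universal machine, and $\alpha(n)$ for the first $n$ bits of a real
$\alpha\in(0,1)$.

The Catalan number ${\rm Cat}(n)$ counts the plane trees with $n+1$ nodes.
We use the inequality ${\rm Cat}(n+1)\le4\,{\rm Cat}(n)$.

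\section{Computably Enumerable and Random Reals}

A real is {\em computably enumerable} (c.e.) if a computable increasing
sequence of rationals converges to it. It is {\em random} if
$H(\alpha(n))\ge n-O(1)$.

\begin{theo}[Chaitin \cite{ch75}]\label{random}
Every Omega number is c.e.\ and random.
\end{theo}

The converse also holds \cite{ks}. A machine that is not universal may
still have a random halting probability, so Tromp's observation does not
by itself settle the status of the 64 bits. The next proposition does.
Its proof adapts Tadaki's argument for partially random halting
probabilities \cite{tadaki}.

\begin{prop}\label{notomega}
Let $Q$ be a nonempty c.e.\ prefix-free set of words over an alphabet of
49 symbols. Then $\omega=\sum_{p\in Q}128^{-|p|}$ is not random.
\end{prop}

\begin{proof}
Kraft's inequality gives $\gamma=\sum_{p\in Q}49^{-|p|}\le1$. For a given $n$,
let $k$ be the integer with $k<49^n\gamma\le k+1$. Enumerate $Q$ until the
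partial sum for $\gamma$ exceeds $k/49^n$. The remaining words contribute
less than $49^{-n}$ to $\gamma$. They are therefore longer than $n$, and
contribute less than $(49/128)^n49^{-n}=2^{-7n}$ to $\omega$. Thus $n$, $k$ and
one further bit determine $\omega(7n)$. Hence
$H(\omega(7n))\le n\log_249+O(\log n)$, and $\log_249<7$.
\end{proof}

The programs of \cite{cds}, data included, use 49 symbols and are charged
seven bits per symbol. Their halting probability is consequently not an
Omega number.

\section{The First Bits of an Omega Number}

The number of provable bits depends on the machine. Solovay
\cite{solovay} constructed a universal machine for which ZFC, if
arithmetically sound, determines no bit of the halting probability.
Calude \cite{calude} showed that every c.e.\ random real in $(0,1)$ is the
halting probability of a universal machine for which ZFC determines at
most the initial run of ones. At the other extreme, one can design a
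universal machine around any prescribed finite string of initial bits. A
computation of bits is therefore informative only for a machine that was
designed for some other purpose. This is why we leave Chaitin's
evaluator and character code unchanged.

An initial run of ones needs only a lower bound. For an earlier LISP with
one-character atoms, Chaitin found the bound $127/128$, which gives seven
ones \cite{ch94}. A zero needs an upper bound as well. For $V$, our upper
bound is the probability $\xi$ that the input is well formed, and the work
lies in proving that $\Omega_V$ is close to $\xi$.

Three older ideas are used. Chaitin counted S-expressions with generating
functions in \cite{ch87}. Hamkins and Miasnikov \cite{hm} decided the
halting problem, for another model, outside a set of asymptotic
probability zero. Finally, it is a standard fact about affine
$\lambda$-terms that a computation without copying terminates.

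\section{LISP Programs}

The following rules restate the language of \cite{ch95,ch97}, and our
theorems refer to these rules. The details left open, such as the way
time limits are counted, do not affect the proofs.

\paragraph{Syntax.}
Characters have eight bits. A {\em letter} is one of the 92 printable
ASCII characters other than the blank and the two parentheses. A {\em
word} is a nonempty string of letters. Words made of digits are numbers,
and their leading zeros are dropped. The {\em atoms} are the words and
\w{()}. An {\em S-expression} is an atom or a list of S-expressions.
Throughout, {\em list} means nonempty list. A list is printed between
parentheses, with one blank between consecutive elements.

To {\em read} an S-expression from a tape, take the characters up to the
next newline, and drop all that are not letters, blanks or parentheses.
Split the rest into words and parentheses and return the first
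S-expression, supplying right parentheses if necessary. If there is no
token, or if the first one is a right parenthesis, return \w{()}.

\paragraph{Evaluation.}
A number is its own value. Any other atom has the value most recently
bound to it. In the initial environment each atom is its own value,
except that \w{nil} has the value \w{()}. The evaluation of a list
$(E_0\,E_1\ldots E_n)$ is a {\em call}. It begins by evaluating $E_0$ to an
{\em operator} $f$. Missing elements and arguments count as \w{()}.

\begin{enumerate}
\item If $f$ is the quote \w{'}, the value is $E_1$, unevaluated.
\item If $f$ is \w{if}, then $E_1$ is evaluated, followed by $E_3$ if the
result is \w{false} and by $E_2$ otherwise.
\item In all other cases $E_1,\ldots,E_n$ are evaluated in order, giving
the {\em arguments}. If $f$ is a primitive, it acts as follows.
\begin{itemize}
\item \w{car} and \w{cdr} return the first element and the rest of a
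list, and leave an atom unchanged.
\item \w{cons} prepends its first argument to its second, or returns the
first if the second is a word. \w{append} concatenates, treating atoms as
\w{()}.
\item \w{display} and \w{debug} return their argument.
\item \w{bits} and \w{base10-to-2} return lists of binary digits.
\item \w{read-bit} and \w{read-exp} read a bit and an S-expression from
the current tape.
\item \w{eval} evaluates its argument in the initial environment.
\item \w{try} evaluates its second argument in the initial environment,
with the first as time limit and the third as tape. It returns
$(s\ v\ D)$. Here $s$ is \w{success} or \w{failure}, $v$ is the value or an
error word, and $D$ collects the values displayed meanwhile.
\item The other primitives (arithmetic, comparisons, \w{atom}, \w{size},
\w{length}, \w{base2-to-10}) always return a number, \w{true} or
\w{false}.
\end{itemize}
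\item Any other operator $f$ is {\em applied}. Let $P$ and $B$ be its second
and third elements, with $P=B=f$ if $f$ is an atom. If $P$ is a list, the
atoms among its elements are bound to the corresponding arguments. The
body $B$ is evaluated, and these bindings are then removed.
\end{enumerate}

The first element of an applied list, conventionally \w{lambda}, is not
inspected. For example, the expression
\begin{equation}\label{loop}
\w{((' (a (x) (x))) (' (a a (x))))}
\end{equation}
binds \w{x} to \w{(a a (x))} and then calls \w{(x)} forever.

\paragraph{The machines.}
The machine $U$ reads an S-expression $L_0$ from its {\em main tape} and
evaluates it in the initial environment. The output $U(p)$ is defined if
the evaluation ends after exactly the bits of $p$ have been read. Thus
$\Omega_U$ is the probability that the run ends on an infinite tape of
fair coin tosses. This machine is universal \cite{ch95,ch97}.

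The {\em canonical line} of an S-expression is its printed form followed
by a newline. The machine $V$ acts like $U$ if the first line is canonical,
and is undefined otherwise. If $q$ is the canonical line of
\w{(eval (read-exp))}, then $V(qp)=U(p)$ and $|q|=144$. So $V$ is universal
too.

\paragraph{Weights.}
Put $z=2^{-8}$. The {\em weight} of an S-expression is the probability that
the tape begins with its canonical line. It is a product, with a factor
$z^{|v|+1}$ for each word $v$ of $|v|$ letters, $z^3$ for each \w{()}, and
$z^2$ for each list. Leaving out numerals with leading zeros, the atoms
have total weight
\[
a=z\left(\frac{92z}{1-92z}-\frac{10z^2}{1-10z}\right)+z^3
 =\frac{4520827}{123\cdot2^{24}}.
\]
The total weight $\xi$ of all S-expressions satisfies
$\xi=a+z^2\xi/(1-\xi)$. Hence it is a root of
\begin{equation}\label{quad}
\varphi(t)=2063597568\,t^2-2068086907\,t+4520827.
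\end{equation}
The first character of a canonical line takes only 93 values, so
$\xi<1/2$ and $\xi$ is the smaller root. Since $\varphi(1/456)<0$, we have
$a<\xi<1/456$.

\section{Solving the Halting Problem for Almost All Programs}

\subsection{What a non-halting program must contain}

The {\em makers} are the seven words
\[
\w{'},\quad\w{cons},\quad\w{append},\quad\w{try},\quad\w{bits},\quad
\w{base10-to-2},\quad\w{read-exp}.
\]
The {\em editors} are \w{cons}, \w{append} and \w{cdr}. A value is {\em
active} if it is a list or a maker. An occurrence of a word is {\em used}
when it becomes the operator of a call. A step of a run is {\em critical}
if it is
\begin{itemize}
\item[(a)] an application in which $P$ and $B$ are lists and some argument
is active, or
\item[(b)] a call of \w{display} or \w{read-exp} within an evaluation
started by \w{try}.
\end{itemize}

The {\em text} of a run consists of the S-expressions $L_0,L_1,\ldots$ read
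from the main tape before the first critical step, or during the whole
run if there is no such step. Lists and words are counted by occurrences,
at all depths. An expression is said to contain itself. Only
\w{read-exp} can introduce a new occurrence of the name of a primitive
other than by copying.

\begin{lem}\label{linear}
The following hold up to the first critical step.
\begin{enumerate}
\item No bound variable has an active value when a call starts. No list
or maker is ever copied.
\item Let $E$ be an element of a call. If $E$ evaluates to an active value,
then $E$ contains a maker. If it evaluates to a list, then $E$ is a list,
and its evaluation uses a maker contained in $E$.
\item Count the lists held in pending expressions and values, and add
the number of unfinished calls. The sum is at most the number of lists
read so far. It is strictly smaller once an editor has built a list with
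two or more elements.
\end{enumerate}
\end{lem}

\begin{proof}
1. A non-critical application with an active argument either binds
nothing, or evaluates one atom and removes its bindings. So an active
value is looked up at most once, and no call starts while it is bound.
Apart from lookups, only \w{display} within \w{try} duplicates a value.
All other steps move or discard what they receive.

2. By part 1, lookups of bound variables supply nothing active. A call
whose operator is not a maker returns a list only if it has been handed
one as a value. It returns a maker only in the same way. So a maker must
be used before any list is returned. Until that happens no line is read,
and the only makers available are those in $E$.

3. Starting a call removes one list and keeps its elements. Finishing a
call adds at most one list, apart from those newly read. For \w{try} this
holds because $D=\w{()}$. An editor builds a list with two or more elements
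only by absorbing an argument that is a list, so such a call adds
nothing.
\end{proof}

\begin{lem}\label{ends}
A run with a finite text and no critical step ends.
\end{lem}

\begin{proof}
Lemma~\ref{linear}(3) bounds the nesting depth of calls, and each call
directly starts only finitely many others.
\end{proof}

A {\em function shape} is a list whose second and third elements are
lists. An S-expression has {\em pattern $T$} if it contains a list
$(E_0\,E_1\ldots E_n)$ with these two properties:
\begin{itemize}
\item $E_0$ properly contains a function shape, and contains a maker
outside that shape;
\item some $E_k$ with $k\ge1$ contains a maker.
\end{itemize}

\begin{lem}\label{shape}
If the first critical step has type {\rm(b)}, then
\begin{itemize}
\item[{\rm(D)}] the text has at least two lists and three distinct word
occurrences: \w{try}, one of \w{display} and \w{read-exp}, and a maker.
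\end{itemize}
If it has type {\rm(a)}, then one of the following holds.
\begin{itemize}
\item[{\rm(S)}] The text has at least five lists and three distinct word
occurrences: an editor and two makers.
\item[{\rm(T)}] Some $L_i$ has pattern $T$.
\item[{\rm(R)}] Some $L_i$ contains \w{read-exp} and a second maker
occurrence, and a later $L_j$ contains a function shape.
\end{itemize}
\end{lem}

\begin{proof}
At a step of type (b), two calls are unfinished. The second argument of
\w{try} is a list, so a maker was used to obtain it. Makers are not copied,
so the three occurrences are distinct. This gives (D).

Now let the step have type (a). Let $A=(E_0\,E_1\ldots E_n)$ be the call, and
let $G$ be the value of $E_0$. Then $G$ is a function shape. By
Lemma~\ref{linear}(2), $E_0$ is a list whose evaluation uses one of its
makers, and some $E_k$ with $k\ge1$ contains a maker.

Every list met so far is a list of the text, the work of an editor, a
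list of digits, or a value $(s\ v\ \w{()})$ of \w{try}. Neither $A$ nor $G$ is
of the last two kinds, because $A$ has a list in first place and $G$ has
one in third place.

Suppose that an editor built $A$ or $G$. The lists $G,P,B$ are held and the
call $A$ is unfinished, so the text has at least five lists by
Lemma~\ref{linear}(3). If the editor built $A$, it was used before the
makers in $E_0$ and $E_k$, and differs from both. If it built $G$, then one
of its arguments was a list, obtained by using another maker. Both words
were used before the evaluation of $E_k$ began, so they differ from the
maker in $E_k$. In either case (S) holds.

Otherwise $A$ and $G$ are lists of the text. By Lemma~\ref{linear}(1), the
evaluation of $E_0$ has access only to the lists in $E_0$ and in the lines
that it reads. If $G$ lies in $E_0$, then it is a proper part of $E_0$, and
the maker that was used lies outside it. This gives (T). If $G$ lies in a
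line read meanwhile, then $E_0$ contains \w{read-exp}, and (R) holds.
\end{proof}

\subsection{Random lines}

\begin{lem}\label{lines}
Let $L$ be read from a tape of fair coin tosses. The following upper
bounds hold for probabilities.
\begin{center}
\begin{tabular}{rll}
{\rm1.}&$L$ contains \w{display} or \w{read-exp}&$2.3\cdot10^{-15}$\\
{\rm2.}&$L$ is a list containing \w{display} or \w{read-exp}&$2.5\cdot10^{-17}$\\
{\rm3.}&$L$ is a list containing an editor&$2.01\cdot10^{-9}$\\
{\rm4.}&$L$ contains an editor and two other maker occurrences&$1.02\cdot10^{-14}$\\
{\rm5.}&$L$ contains a function shape&$2.12\cdot10^{-5}$\\
{\rm6.}&$L$ has pattern $T$&$1.76\cdot10^{-14}$
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
After the dropped characters are removed, the symbols are independent and
uniform over 96 values. Call the two parentheses and the newline {\em
marks}. Each mark is preceded by a {\em gap} of letters and blanks. The
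marks are independent and uniform. The gaps are independent, identically
distributed, and independent of the marks.

Blanks cut the gaps into possibly empty {\em segments}. A segment equals a
given word $v$ with probability $96^{-|v|}/24$, and a gap has on average
$4/3$ segments. The number $n$ of segments in a line is geometric with mean
4, so $\mathbb E\binom n3=36$. A line has on average three gaps and one
left parenthesis. The same statements hold for the part of a line after
any given parenthesis.

The number of words in a gap has generating function
$3(1+23t)/(95-23t)$. So at the start of a line, or after a parenthesis,
the next token is a left parenthesis with probability $1/95$. The next
two tokens are a word and a left parenthesis with probability
$2208/9025$. In particular, $L$ is a list with probability $1/95$.

The sums of $96^{-|v|}$ over makers and over editors satisfy
\[
M<0.010418,\qquad S<1.1421\cdot10^{-6}.
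\]
We bound each probability by an expected number of occurrences. For items
1 to 4 these expectations are at most
\[
\frac4{24}(96^{-7}+96^{-8}),\quad
\frac1{95}\cdot\frac4{24}(96^{-7}+96^{-8}),\quad
\frac1{95}\cdot\frac{4S}{24},\quad
\frac1{95}\cdot36\cdot\frac{3SM^2}{24^3}.
\]

A left parenthesis is matched before the newline with probability $d$,
where $d=(1+d^2)/3$. Thus $d=(3-\sqrt5)/2$ and $1-d^2=\sqrt5\,d$. Consider a
given left parenthesis. The probability that it is followed by one
element and then another left parenthesis is $2208/9025+d/95^2<1/4$. For a
function shape, this second parenthesis must be matched and then followed
at once by a third. So the probability of opening a function shape is
less than $d/380$. If the third element and the shape itself must also be
closed, the bound becomes $d^3/380$. Given that $L$ is a list, the line
has on average two left parentheses. Item 5 is therefore bounded by
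$(2/95)\,d/380$.

In pattern $T$ the list $E_0$ is closed, because $E_k$ follows it. Suppose
that the function shape lies $j\ge1$ levels inside $E_0$. At each level
there is a stretch of marks up to the left parenthesis of the next level,
and a stretch after that level closes. Each stretch has total probability
$d$. To count gaps, give every mark an extra factor $s$. Then $d$ becomes
$d(s)=s(1+d(s)^2)/3$, with $d'(1)=3d/\sqrt5$. The arrangements of $E_0$
outside the shape, with one gap singled out, have total probability
weight
\[
\frac{\rm d}{{\rm d}s}\,\frac{d(s)^2}{1-d(s)^2}\,\Big|_{s=1}=\frac6{5\sqrt5}.
\]
A gap contains on average $\mu=M/18<1/1727$ makers. Item 6 is therefore
bounded by
\[
\frac2{95}\cdot\frac1{95}\cdot\frac{6\mu}{5\sqrt5}\cdot\frac{d^3}{380}\cdot3\mu .
\]
The factors account, in order, for the parenthesis opening
$(E_0\ldots E_n)$, the adjacent one opening $E_0$, the part of $E_0$ outside
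the shape, the shape, and a later maker. The conditions concern different
gaps, so the factors multiply.
\end{proof}

\subsection{Canonical lines}

\begin{lem}\label{weights}
\begin{enumerate}
\item The S-expressions with pattern $T$ have total weight less than
$0.4\cdot2^{-136}$.
\item Let $k\le3$, and take $k$ sets of words with total weights
$w_1,\ldots,w_k$. Consider the S-expressions with at least $\ell$ lists and
$k$ distinct word occurrences, one from each set. Their total weight is
at most
\[
1.04\,k!\,{\rm Cat}(k+\ell-1)\,w_1\cdots w_k\,z^{2\ell}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
1. Finite sequences of S-expressions have total weight $\sigma=1/(1-\xi)$.
Expressions with one hole have total weight $\kappa=1/(1-z^2\sigma^2)$. The
makers have total weight $m<1.0001z^2$, and the function shapes have total
weight $g=z^2\xi(z^2\xi\sigma)^2\sigma$.

Split $E_0$ at the smallest list containing both the shape and the maker.
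This shows that the possible $E_0$ have weight at most
$h=2\kappa z^2\sigma^3(\kappa g)(\kappa m)$. Pattern $T$ then has weight at most
\[
\kappa z^2h\,\sigma^2\kappa m=2\kappa^5\sigma^8z^{10}\xi^3m^2
<2.04\cdot456^{-3}\cdot2^{-112}<0.4\cdot2^{-136}.
\]

2. With $i$ further atoms and $j$ further lists, there are at most
$4^{i+j}{\rm Cat}(k+\ell-1)$ underlying trees. There are $k!\binom{k+i}k$ ways
to place the $k$ words. It remains to note that
\[
\sum_{i,j\ge0}\binom{k+i}k(4a)^i(4z^2)^j
=(1-4a)^{-k-1}(1-4z^2)^{-1}<1.04.\qedhere
\]
\end{proof}

\subsection{The probability of not halting}

\begin{theo}\label{close}
We have $\Omega_U>1-2^{-45}$ and $\xi-2^{-130}<\Omega_V\le\xi$.
\end{theo}

\begin{proof}
We disregard the null set of tapes on which some line has no end.

Consider a run of $U$ that does not end. Then $L_0$ is a list. If it
contains neither \w{display} nor \w{read-exp}, the text is $L_0$ alone and no
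step has type (b). By Lemmas~\ref{ends} and \ref{shape}, $L_0$ then
satisfies (S) or (T). Items 2, 4 and 6 of Lemma~\ref{lines} give
$1-\Omega_U<2.79\cdot10^{-14}<2^{-45}$.

The difference $\xi-\Omega_V$ is the probability that the first line is
canonical and the run does not end. We claim that every such run falls
under a row of Table~1.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{|r|p{7.3cm}|l|r|}
\hline
&Event&$k,\ell$&Bound\\
\hline
1&$L_0$ has pattern $T$&&0.4\\
2&$L_0$ satisfies (S)&$3,5$&10.6\\
3&$L_0$ satisfies (D)&$3,2$&0.4\\
\hline
&{\em $L_0$ has \w{read-exp} and at least two lists, and:}&&\\
4&$L_0$ also has an editor, \w{display}, or a second \w{read-exp}&$2,2$&10.5\\
5&$L_0$ has at least five lists&$1,5$&0.1\\
6&$L_1$ has \w{display}, \w{read-exp}, or pattern $T$&$1,2$&0.1\\
7&$L_1$ is a list containing an editor&$1,2$&18.0\\
8&$L_0$ has a second maker, and $L_1$ contains a function shape&$2,2$&14.5\\
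\hline
\end{tabular}

\medskip
Table 1. Probability bounds, in units of $2^{-136}$
\end{center}
\end{table}

If the text is $L_0$ alone, Lemmas~\ref{ends} and \ref{shape} give row 1, 2
or 3. Otherwise $L_0$ contains \w{read-exp}. It also has at least two lists,
since a lone call of \w{read-exp} on atoms returns at once.

Suppose that rows 4 and 6 do not apply. Then the only occurrence of
\w{read-exp} has been used to read $L_1$, and \w{display} does not occur. So
the text is $L_0,L_1$, and there is a first critical step, of type (a).
Alternative (T) gives row 1, and (R) gives row 8. Under (S) the editor
lies in $L_1$. Either $L_1$ is a list, which gives row 7, or the five lists
all lie in $L_0$, which gives row 5. This proves the claim.

Row 1 is Lemma~\ref{weights}(1). For the other rows, apply
Lemma~\ref{weights}(2) with the indicated $k$ and $\ell$. The weights needed
are:
\begin{center}
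\begin{tabular}{ll}
\w{try}&$2^{-32}$\\
\w{read-exp}&$2^{-72}$\\
makers&${}<1.0001\cdot2^{-16}$\\
\w{display} and \w{read-exp}&${}<1.004\cdot2^{-64}$\\
editors, \w{display} and \w{read-exp}&${}<1.004\cdot2^{-32}$.
\end{tabular}
\end{center}
The relevant Catalan numbers are ${\rm Cat}(n)=2,5,14,42,429$ for
$n=2,3,4,5,7$.

In rows 6 to 8, the second line is read from bits that have not yet been
inspected. Its distribution, given everything read before, is that of
Lemma~\ref{lines}. So we multiply the weight of $L_0$ by the corresponding
bound of that lemma. Rows 7 and 8, for instance, are bounded by
\[
2.08\cdot2^{-104}\cdot2.01\cdot10^{-9}
\quad\text{and}\quad
10.41\cdot2^{-120}\cdot2.12\cdot10^{-5}.
\]
The last column adds up to $54.6<2^6$, so $\xi-\Omega_V<2^{-130}$.
\end{proof}

In particular, the halting problem for $V$ is solved for all strings of at
most 130 bits. On such a string, $V$ stops, rejects the first line, or asks
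for another bit. If it did none of these, the extensions of the string
would contribute at least $2^{-130}$ to $\xi-\Omega_V$.

\section{The First 128 Bits of $\Omega_V$}

A good approximation does not yet give exact bits, since a borrow could
travel far to the left. We therefore need the expansion of $\xi$ somewhat
beyond the 128th place. Table~2 gives it in base $2^{16}$, together with a
certificate.

Let $x=\sum_{k=1}^9x_k2^{-16k}$, with $x_k$ as in the table, and let
$s_n=\sum_{i+j=n}x_ix_j$, where $1\le i,j\le9$. Put $r_0=4520827$ and
\[
r_k=2^{16}r_{k-1}+31488\,s_{k+1}-2068086907\,x_k .
\]

\begin{center}
\begin{tabular}{|r|r|c|r|r|}
\hline
$k$&$x_k$&hexadecimal&$s_{k+1}$&$r_k$\\
\hline
1&143&\w{008F}&20449&1184388683\\
2&37696&\w{9340}&10781056&966574144\\
3&52494&\w{CD0E}&1436001700&70534726\\
4&62767&\w{F52F}&3975579010&$-2015221653$\\
5&50366&\w{C4BE}&7502154376&$-2994417482$\\
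6&63537&\w{F831}&10405146850&$-4917897611$\\
7&57840&\w{E1F0}&14034245641&$-7157791568$\\
8&37568&\w{92C0}&17364685728&$-7692919360$\\
9&52095&\w{CB7F}&19432519460&$-8977840645$\\
\hline
\end{tabular}

\medskip
Table 2. The expansion of $\xi$
\end{center}

The leading coefficient in (\ref{quad}) is $31488\cdot2^{16}$, so
\[
2^{144}\varphi(x)=r_9+31488\sum_{n\ge11}s_n2^{-16(n-10)}.
\]
Since $0\le s_n\le9\cdot2^{32}$, the last term lies between $0$ and
$1.86\cdot10^{10}$. Hence $|\varphi(x)|<10^{10}\cdot2^{-144}$. Both $x$ and $\xi$
lie in $[0,1/456]$, where $|\varphi'|>2\cdot10^9$. It follows that
$|\xi-x|<5\cdot2^{-144}$.

Let $X$ be the integer with digits $x_1,\ldots,x_8$ in base $2^{16}$. Because
$x_9=52095$, we obtain
\[
X+0.79<2^{128}\xi<X+0.80 .
\]
Theorem~\ref{close} now gives
\[
X+0.54<2^{128}\Omega_V<X+0.80 .
\]
Also $1-2^{-45}<\Omega_U<1$, the second inequality being witnessed by
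(\ref{loop}). We have proved the main result.

\begin{theo}\label{main}
The first 128 bits of the Omega number $\Omega_V$ are
\begin{center}\small
\w{0000000010001111100100110100000011001101000011101111010100101111}\\
\w{1100010010111110111110000011000111100001111100001001001011000000}.
\end{center}
The first 45 bits of the Omega number $\Omega_U$ are all ones.
\end{theo}

\section{Conclusions}

Theorem~\ref{main} gives twice as many bits as \cite{cds} and about three
times as many as \cite{cd}. Unlike the 64 bits of \cite{cds}, they belong
to a random real. They also belong to a different machine. We add no
digits to the numbers studied in those papers, and the length of our
expansion owes much to the fact that LISP programs rarely fail to halt.

There is no conflict between the randomness of $\Omega_V$ and its agreement
with a quadratic irrational, as the agreement is finite. The canonical
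line of (\ref{loop}) has 256 bits, so $\xi-\Omega_V\ge2^{-256}$. The two
expansions therefore first differ somewhere between places 129 and 256.
To find that place, or the first zero of $\Omega_U$, one would have to
follow runs beyond their first critical step. We leave both questions
open.

\end{document}
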